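\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{mainquestion}{Question}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Example}
\newtheorem{Que}[Lem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}_\Phi}
\newcommand{\TT}{\mathcal{T}_{\Phi,f}}
\newcommand{\htop}{h_{\mathrm{top}}}
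\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\jp}{jp}

\begin{document}

\title{Ergodic measures with prescribed averages, entropy and isomorphism type, without expansiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a continuous map of a compact metric space with the approximate product property or the average shadowing property, and let $\Phi$ be a continuous vector-valued function. We assume nothing about expansiveness, semicontinuity of entropy or finiteness of entropy. We prove that for each $a$ in the relative interior of the rotation set of $\Phi$ and each $h$ below the supremum of the entropies at level $a$, the ergodic measures with $(\int\Phi\,d\mu,h_\mu(f))=(a,h)$ form a dense $G_\delta$ subset of the invariant measures with average $a$ and entropy at least $h$. This follows from a universality theorem on level sets. Every aperiodic ergodic system of admissible entropy is realized with average exactly $a$: up to isomorphism under average shadowing, and up to inducing on a set of prescribed measure under the approximate product property. For generic $\Phi$ the boundary pairs $(a,h)$ are attained by ergodic measures as well, with the possible exception of those with $h=\htop(f)<\infty$. Examples show that these restrictions cannot be removed.
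\end{abstract}

\section{Introduction}

A dynamical system $(X,f)$ will be a continuous self-map of a compact metric space $(X,d)$ of diameter at most $1$. We write $\M_f(X)$ and $\M_f^e(X)$ for the invariant and the ergodic probability measures, with the weak* topology. The support of $\mu$ is $S_\mu$, and the measure center $C_f$ is the closure of the union of the supports of invariant measures. For $\Phi\in C(X,\R^p)$ put
$$\PP(\mu)=\int\Phi\,d\mu,\qquad \TT(\mu)=(\PP(\mu),h_\mu(f)),\qquad \Rot(\Phi)=\PP(\M_f(X)),$$
and let $H_\Phi(a)=\sup\{h_\mu(f):\PP(\mu)=a\}\in[0,\infty]$ for $a\in\Rot(\Phi)$. We are interested in how much of $\M_f(X)$ is already seen by the ergodic measures. Three lines of earlier work are relevant.

\begin{itemize}
\item \emph{Intermediate entropies.} Pfister and Sullivan \cite{PS} introduced the approximate product property and showed that it makes ergodic measures entropy-dense. Ergodic measures of every entropy in $[0,\htop(f))$ were found by Li and Oprocha \cite{LO} for transitive systems with shadowing and upper semicontinuous entropy, and by Sun \cite{Sun} for asymptotically entropy expansive systems with the approximate product property. The recent versions for amenable groups \cite{LCZ,ZR} also assume asymptotic entropy expansiveness.
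\item \emph{Universality.} Following Quas and Soo \cite{QS}, Burguet \cite{Bu} and Chandgotia and Meyerovitch \cite{CM} proved that a system with weak specification contains a copy of every aperiodic ergodic system of smaller entropy. These theorems do not prescribe the value of $\PP$.
\item \emph{Entropy on a level set.} Dong, Hou and Tian \cite{DHT} proved that for a transitive expansive homeomorphism with shadowing, every interior point of $\TT(\M_f(X))$ is attained by a residual set of ergodic measures in its fiber. Their tool is a `multi-horseshoe' approximation. Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ} obtained uniquely ergodic realizations for transitive expansive systems with shadowing, countable Markov shifts and subshifts with non-uniform structure. Hou and Tian \cite{HT} obtained analytic paths of realizations in hyperbolic settings.
\end{itemize}

The following question is posed in \cite{DHT} for typical diffeomorphisms and all scalar $\Phi$. That paper ends by asking how to treat it for systems with specification-like properties, where multi-horseshoes are not available.

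\begin{mainquestion}\label{Q}
Is $\TT(\M_f^e(X))=\TT(\M_f(X))$? Are the ergodic measures residual in each fiber of $\TT$?
\end{mainquestion}

\subsection{Intermediate entropies on a level set}

Our only hypothesis is an averaged form of the approximate product property.

\begin{Def}\label{def}
The system $(X,f)$ has the \emph{averaged product property} if for every $\eps>0$ there is $N(\eps)$ with the following property. For every $N\ge N(\eps)$ and every sequence $x_0,x_1,\dots$ in $X$ there are $z\in X$ and integers $0=t_0<t_1<\cdots$ such that $N\le t_{k+1}-t_k\le(1+\eps)N$ and
$$\limsup_{K\to\infty}\frac1{KN}\sum_{k<K}\sum_{j<N}d(f^{t_k+j}z,f^jx_k)\le\eps .$$
The property is \emph{synchronous} if one can always take $t_k=kN$.
\end{Def}

The approximate product property implies this property, and hence so does transitivity together with shadowing. Weak specification, almost specification and average shadowing each imply the synchronous version (Section \ref{sec-tracing-props}). For $h,H\in[0,\infty]$ we write $h\prec H$ if $h<H$ or $h=H=\infty$.

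\begin{maintheorem}\label{A}
Suppose that $(X,f)$ has the averaged product property. Let $\Phi\in C(X,\R^p)$, $a\in\relint\Rot(\Phi)$ and $0\le h\prec H_\Phi(a)$. Then
$$\{\mu\in\M_f^e(X):\PP(\mu)=a,\ h_\mu(f)=h,\ S_\mu=C_f\}$$
is a nonempty dense $G_\delta$ subset of $\{\mu\in\M_f(X):\PP(\mu)=a,\ h_\mu(f)\ge h\}$.
\end{maintheorem}

\begin{maincorollary}\label{corA}
A system with the averaged product property has ergodic measures of every entropy $h\prec\htop(f)$. If $0<\htop(f)<\infty$, then $\relint\TT(\M_f(X))\subset\TT(\M_f^e(X))$ for every $\Phi$.
\end{maincorollary}

\begin{Rem}
Theorem \ref{A} contains items (I)--(IV) of \cite[Theorem A]{DHT}, and needs neither expansiveness, shadowing nor invertibility. Already for constant $\Phi$ it removes upper semicontinuity from the intermediate entropy theorem of \cite{LO} and asymptotic entropy expansiveness from that of \cite{Sun}. Asymptotically additive sequences are covered too, because each of them differs from the Birkhoff sums of a continuous function by $o(n)$, uniformly \cite{Cu}.
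\end{Rem}

\subsection{Universality on a level set}

Entropy is only one invariant of a measure, and we can prescribe much more. If $(Y,T,\nu)$ is ergodic and $\nu(B)>0$, then $T_B$ denotes the first return map to $B$, with the normalized measure. By Abramov's formula its entropy is $h_\nu(T)/\nu(B)$.

\begin{maintheorem}\label{B}
Suppose that $(X,f)$ has the averaged product property, and let $\Phi\in C(X,\R^p)$ and $a\in\relint\Rot(\Phi)$. Let $\theta\in(0,1)$, or let $\theta\in(0,1]$ if the property is synchronous. Let $(Y,T,\nu)$ be an invertible ergodic system on a non-atomic standard probability space with $h_\nu(T)/\theta\prec H_\Phi(a)$. Then the set
$$\{\mu\in\M_f(X):\PP(\mu)=a,\ h_\mu(f)\ge h_\nu(T)/\theta\}$$
is nonempty and contains a dense subset of measures $\mu$ such that $S_\mu=C_f$ and the natural extension of $(X,f,\mu)$ is isomorphic to $T_B$ for some $B\subset Y$ with $\nu(B)=\theta$.
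\end{maintheorem}

Taking $\theta=1$ gives the following.

\begin{maincorollary}
Let $f$ be a homeomorphism with weak specification, almost specification or average shadowing, and let $a\in\relint\Rot(\Phi)$. Every system $(Y,T,\nu)$ as above with $h_\nu(T)\prec H_\Phi(a)$ is isomorphic to $(X,f,\mu)$ for some $\mu$ with $\int\Phi\,d\mu=a$ and $S_\mu=C_f$.
\end{maincorollary}

\begin{Rem}
This adds exact constraints to the ergodic universality theorems of \cite{QS,Bu,CM} and weakens their hypothesis. We do not address the almost Borel universality also studied in \cite{Bu,CM}. There are minimal and proximal subshifts with positive entropy and average shadowing \cite{KLO2,CKKK,CT}, so the measures cannot in general come from horseshoes. Without synchronization $\theta=1$ is impossible (Example \ref{ex1}), and Theorem \ref{B} gives universality up to Kakutani equivalence.
\end{Rem}

\subsection{The boundary}

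Under our hypothesis, if $\htop(f)>0$ then Question \ref{Q} has a negative answer for some $\Phi$ (Example \ref{ex2}). For generic $\Phi$ the only possible obstruction is the non-uniqueness of the measure of maximal entropy.

\begin{maintheorem}\label{C}
Suppose that $(X,f)$ has the averaged product property. There is a residual set of $\Phi\in C(X,\R^p)$ with the following property. For every $(a,h)\in\TT(\M_f(X))$ with $h\prec\htop(f)$, the ergodic measures form a dense $G_\delta$ subset of $\TT^{-1}(a,h)$. If $f$ has at most one measure of maximal entropy, this holds for all $(a,h)\in\TT(\M_f(X))$, and both parts of Question \ref{Q} have a positive answer.
\end{maintheorem}

\subsection{The method}

We use a Baire category argument in a space of joinings with $Y$. This idea is due to Burton and Rothstein \cite{BR} and was applied to specification in \cite{QS}. We take the \emph{closure} of the joinings that satisfy the constraints and have surplus entropy. A generic point of this closure is an isomorphism, so its entropy is known without any semicontinuity. Approximate isomorphisms come from a version of Shannon's random coding argument \cite{Sh}. They satisfy the constraints only approximately, and we repair this by a convex combination with a small weight. Finally, the orbit in $X$ is allowed to pause while $Y$ runs, which absorbs the uncontrolled gaps in Definition \ref{def}. This is in the spirit of the Feldman--Katok pseudometric \cite{KL}.

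\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec-pre} sets up the space of joinings. Section \ref{sec-dense} shows that ergodic joinings are entropy-dense, and Section \ref{sec-code} approximates them by codes. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec-AB}. Section \ref{sec-C} contains the proof of Theorem \ref{C} and the examples.

\section{Preliminaries}\label{sec-pre}

\subsection{Tracing properties}\label{sec-tracing-props}

See \cite{KLO1} for a survey of the notions below. The approximate product property is Definition \ref{def} with the last inequality replaced by the following: for every $k$, we have $d(f^{t_k+j}z,f^jx_k)>\eps$ for at most $\eps N$ indices $j<N$. It gives the averaged inequality with $2\eps$. Almost specification allows $o(N)$ mistakes in each segment and no gaps. Weak specification allows us to trace all but $o(N)$ points of each segment at prescribed times. Both give the synchronous property, after passing from finitely many to infinitely many segments by compactness.

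The average shadowing property of Blank \cite{Bl} says that for each $\eps>0$ there is $\delta>0$ such that, whenever $\sup_k\frac1n\sum_{i=k}^{k+n-1}d(fw_i,w_{i+1})<\delta$ for all large $n$, some $z$ satisfies $\limsup_n\frac1n\sum_{i<n}d(f^iz,w_i)<\eps$. A concatenation of orbit segments of length $N>2/\delta$ is such a sequence $(w_i)$, so the synchronous property follows again.

\begin{Lem}\label{inj}
It suffices to prove Theorem \ref{B} for injective $f$.
\end{Lem}
\begin{proof}
On $X^\sharp=X^{\{0,1,2,\dots\}}$ use the metric $d^\sharp(x,x')=\sum_i2^{-i-1}d(x_i,x_i')$ and the injective map $f^\sharp(x_0,x_1,\dots)=(fx_0,x_0,x_1,\dots)$. The intersection of the images of the iterates of $f^\sharp$ is the inverse limit of $(X,f)$. So projection to the first coordinate is an affine homeomorphism $\M_{f^\sharp}(X^\sharp)\to\M_f(X)$, and each measure is the natural extension of its image. The projection preserves entropy and ergodicity and maps $C_{f^\sharp}$ onto $C_f$. Finally,
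$$\sum_{j<N}d^\sharp\big((f^\sharp)^jx,(f^\sharp)^jx'\big)\le1+\sum_{j<N}d(f^jx_0,f^jx_0'),$$
so $f^\sharp$ inherits both versions of Definition \ref{def}.
\end{proof}

\subsection{Entropy}

We use the standard facts in \cite{DGS,Wa}. Partitions are finite and Borel. For a partition $\alpha$ of $X$, let $\partial\alpha$ be the union of the boundaries of its atoms, and let $\alpha^N=\bigvee_{j<N}f^{-j}\alpha$. Each measure admits partitions of arbitrarily small diameter with null boundary, and $h_\mu(f,\alpha)\to h_\mu(f)$ as the diameter tends to $0$. For a finite invariant measure $m$ of mass $|m|$, put $h(m)=|m|\,h_{m/|m|}(f)$ and $h(0)=0$, and define $h(m,\alpha)$ in the same way. These quantities are additive in $m$, and they are the integrals of their values over the ergodic decomposition.

If $\mu$ is ergodic and $\mu'\ll\mu$ is a probability measure, then
\begin{equation}\label{smb}
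-\tfrac1N\log\mu'(\alpha^N(x))\to h_\mu(f,\alpha)\quad\mu'\text{-a.e.},\qquad \tfrac1NH_{\mu'}(\alpha^N)\to h_\mu(f,\alpha).
\end{equation}
Indeed, the martingale $\mu'(\alpha^N(x))/\mu(\alpha^N(x))$ has a finite positive limit $\mu'$-a.e., so the first statement follows from the Shannon--McMillan--Breiman theorem. The second follows from the first by Fatou's lemma and by counting typical names.

For $\beta\le1/2$, the number of ways to choose at most $\beta L$ places out of $L$, together with a letter of $\alpha$ at each of them, is at most $e^{Lc(\beta)}$, where
$$c(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)+\beta\log|\alpha|\to0\quad\text{as }\beta\to0 .$$

The next fact is known from the theory of entropy structures \cite{BD}. We include a short proof.

\begin{Lem}\label{Gdelta}
For every system and every $h$, the set $\{\mu\in\M_f(X):h_\mu(f)\le h\}$ is a $G_\delta$.
\end{Lem}
\begin{proof}
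For $t\in(1,2)$ let $\alpha_{k,t}$ be the partition generated by the balls of radius $t/k$ centered at the points of a fixed finite $1/k$-dense set. Put $g_k(\mu)=\int_1^2h_\mu(f,\alpha_{k,t})\,dt$; the integrand is Borel and bounded. Given $\mu$, we have $\mu(\partial\alpha_{k,t})=0$ for all but countably many $t$. For such $t$ the map $\mu'\mapsto h_{\mu'}(f,\alpha_{k,t})$ is upper semicontinuous at $\mu$. By Fatou's lemma, $g_k$ is upper semicontinuous and $\sup_kg_k(\mu)=h_\mu(f)$. So for $h<\infty$ our set is $\bigcap_{k,n}\{g_k<h+1/n\}$.
\end{proof}

\subsection{Orbits with pauses}

From here to the end of the proof of Theorem \ref{B}, we fix $(X,f)$, $(Y,T,\nu)$ and $\theta$ as in that theorem, with $f$ injective. We may assume that $T$ is a homeomorphism of a zero-dimensional compact metric space. Let $Q_1,Q_2,\dots$ be a refining sequence of clopen partitions of $Y$ with diameters tending to $0$. Then $h_\nu(T,Q_r)$ increases to $h_\nu(T)$. For a partition $Q$ of $Y$, we write $Q(y)$ for the atom containing $y$ and $W_L$ for the $Q$-name of $y$ of length $L$.

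If $\theta<1$, let $X_*=X\sqcup\{*\}$, with $d(*,x)=1$ for $x\in X$. If $\theta=1$, let $X_*=X$. On $\Omega=X_*^{\Z}\times Y$ we let the product of the shift and $T$ act. For $(\xi,y)\in\Omega$, a time $i$ is a \emph{pause} if $\xi_i=*$ and a \emph{move} otherwise. A move $i$ is a \emph{jump} if there is a next move $i'$ and $\xi_{i'}\ne f\xi_i$. For an invariant probability measure $\rho$ on $\Omega$ put
$$\jp(\rho)=\rho(0\text{ is a jump}),\qquad m_\rho(A)=\rho(\xi_0\in A)\quad(A\subset X).$$

The points without jumps form a closed invariant set. Let $\J$ be the set of invariant probability measures on this set whose $Y$-marginal is $\nu$. It is compact and convex. Since $\nu$ is ergodic, almost all ergodic components of a member of $\J$ lie in $\J$.

For $\lambda\in\J$, the map $\xi_0$ carries the first return map to $\{\xi_0\neq *\}$ to $f$. Hence $m_\lambda$ is $f$-invariant, and it is a multiple of an ergodic measure if $\lambda$ is ergodic. The map $\lambda\mapsto m_\lambda$ is continuous and affine. Its image is
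\begin{equation}\label{image}
\{s\mu:0\le s\le1,\ \mu\in\M_f(X)\}\ \text{ if }\theta<1,\qquad \M_f(X)\ \text{ if }\theta=1.
\end{equation}
To obtain $s\mu$, mix the law of the two-sided $\mu$-orbit with the constant sequence $*$, and take the product with $\nu$.

We say that $\rho_n$ \emph{$Q$-converges} to $\lambda$ if $\int F\,d\rho_n\to\int F\,d\lambda$ for every continuous function $F$ of finitely many of the variables $\xi_i$ and $Q(T^iy)$. As $Q$ runs through the $Q_r$, these functions become dense in $C(\Omega)$. So, given a neighborhood of $\lambda$, for all large $r$ every sequence that $Q_r$-converges to $\lambda$ eventually lies in it.

For a partition $\alpha$ of $X$, let $U_L$ be the word listing the $\alpha$-atoms of $\xi_i$ at the moves $i\in[0,L)$. Pauses leave no trace in $U_L$. The sequence $H_\rho(U_L)$ is subadditive, so we may define
$$e(\rho,\alpha)=\lim_L\tfrac1LH_\rho(U_L)=\inf_L\tfrac1LH_\rho(U_L).$$

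\begin{Lem}\label{rate}
If $\lambda\in\J$, then $e(\lambda,\alpha)\ge h(m_\lambda,\alpha)$, with equality if $\lambda$ is ergodic.
\end{Lem}
\begin{proof}
Let $\lambda$ be ergodic, $s=|m_\lambda|$ and $\mu=m_\lambda/s$; the case $s=0$ is trivial. Let $x$ be the value of $\xi$ at the first move $i\ge0$. Its law $\mu'$ is absolutely continuous with respect to $\mu$. The word $U_L$ is an $\alpha$-name of $x$, and its length is $sL+o(L)$ almost surely. Hence $H_\lambda(U_L)=H_{\mu'}(\alpha^{\lfloor sL\rfloor})+o(L)$, and \eqref{smb} gives the equality. For general $\lambda$ with ergodic decomposition $\tau$, concavity gives
$$H_\lambda(U_L)\ge\int H_{\lambda'}(U_L)\,d\tau(\lambda')\ge L\int h(m_{\lambda'},\alpha)\,d\tau(\lambda')=L\,h(m_\lambda,\alpha).\qedhere$$
\end{proof}

\begin{Lem}\label{robust}
For each $n$ consider a stationary process $(\xi,\xi',y)$, and let $\rho_n$ and $\lambda_n$ be the laws of $(\xi,y)$ and $(\xi',y)$. Suppose that $\E\,d(\xi_0,\xi_0')\to0$ and that $m_{\rho_n}\to m$ with $m(\partial\alpha)=0$. Then the probability $\delta_n$ that $\xi_0$ and $\xi_0'$ lie in different atoms of $\alpha\cup\{\{*\}\}$ tends to $0$, and $e(\rho_n,\alpha)-e(\lambda_n,\alpha)\to0$.
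\end{Lem}
\begin{proof}
Let $0<r<1$. If the atoms differ, then either $d(\xi_0,\xi_0')>r$, or $\xi_0$ lies in the closed set $K_r$ of points within distance $r$ of the closures of two different atoms of $\alpha$. So $\limsup\delta_n\le m(K_r)$, which decreases to $m(\partial\alpha)=0$ as $r\to0$.

With probability at least $1-\sqrt{\delta_n}$, the atoms differ at no more than $\sqrt{\delta_n}L$ times in $[0,L)$. In that case each of the words $U_L,U_L'$ is obtained from the other by at most $\sqrt{\delta_n}L$ deletions and at most as many insertions. So, for large $n$, both conditional entropies are at most $\log2+2Lc(\sqrt{\delta_n})+\sqrt{\delta_n}L\log(|\alpha|+1)$. Divide by $L$ and let $L\to\infty$.
\end{proof}

\section{Entropy density of ergodic joinings}\label{sec-dense}

\subsection{Tracing a stationary process}

The next lemma is the only place where Definition \ref{def} is used.

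\begin{Lem}\label{trace}
Let $0<\eps<1$ and $N\ge N(\eps)$. Put $N'=\lfloor(1+\eps)N\rfloor$ if $\theta<1$, and $N'=N$ if $\theta=1$. Let $\rho$ be an ergodic measure on $\Omega$ with $Y$-marginal $\nu$ and $m_\rho\neq0$.
\begin{description}
\item[(1)] There is an ergodic stationary process $(\xi,\xi',y)$ such that $(\xi,y)$ has law $\rho$, the law of $(\xi',y)$ is in $\J$, every move of $\xi'$ is a move of $\xi$, and
$$\E\,d(\xi_0,\xi_0')\le2\eps+N'\jp(\rho).$$
\item[(2)] Suppose also that $\xi$ is a function of $y$, and that a shift-equivariant Borel rule divides the moves of $\xi$ into consecutive groups of $N'$ moves, with jumps only at the last moves of groups. Then we may require in (1) that $\E\,d(\xi_0,\xi_0')\le2\eps$, and that the first $N$ moves of every group are moves of $\xi'$.
\end{description}
\end{Lem}
\begin{proof}
In case (2), add a $0$--$1$ coordinate that marks the first $N$ moves of each group. Take a generic point $(\xi,y)$ for the given process, including the marks in case (2), along which jumps have frequency $\jp(\rho)$. Divide its moves at nonnegative times into consecutive groups of $N'$, numbered $0,1,\dots$. In case (2) use the given groups, starting with the first complete one.

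Let $x_k$ be the value of $\xi$ at the first move of group $k$, and take $z$ and $t_k$ from Definition \ref{def}. Then $N\le t_{k+1}-t_k\le N'$. For $0\le j<t_{k+1}-t_k$, let $\xi'$ take the value $f^{t_k+j}z$ at the $(j+1)$st move of group $k$. From the start of group $0$ onward, let $\xi'=*$ at all other times; there are no such times if $\theta=1$. Define $\xi'$ arbitrarily before group $0$. From that group on, $\xi'$ has no jumps.

A group with no jump before its last move contributes at most $\sum_{j<N}d(f^{t_k+j}z,f^jx_k)+\eps N$ to $\sum_id(\xi_i,\xi_i')$. Any other group contributes at most $N'$, and pauses of $\xi$ contribute nothing. At most $L/N'+1$ groups meet $[0,L)$. Thus $\limsup_L\frac1L\sum_{i<L}d(\xi_i,\xi_i')$ is at most $2\eps+N'\jp(\rho)$ in case (1), and at most $2\eps$ in case (2).

Take a limit point of the forward empirical measures of $(\xi,\xi',y)$ and the marks. The absence of jumps in $\xi'$ and the conditions on its moves are closed, so they hold almost surely. The marginal obtained by forgetting $\xi'$ is the given ergodic process, so almost every ergodic component has this same marginal. Choose a component that satisfies the bound on $\E\,d(\xi_0,\xi_0')$.
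\end{proof}

In particular, if $\jp(\rho_n)\to0$, then letting $\eps\to0$ slowly in (1) gives $\E\,d(\xi_0,\xi_0')\to0$.

\subsection{Approximation by ergodic joinings}

\begin{Prop}\label{dense}
For every $\lambda\in\J$ with $m_\lambda\ne0$ there are ergodic $\lambda_n\in\J$ such that $\lambda_n\to\lambda$ and $\liminf h(m_{\lambda_n})\ge h(m_\lambda)$.
\end{Prop}
\begin{proof}
Fix $Q=Q_r$ and a partition $\alpha$ with $m_\lambda(\partial\alpha)=0$. By a diagonal argument it is enough to find ergodic $\lambda_n\in\J$ that $Q$-converge to $\lambda$ and satisfy $\liminf h(m_{\lambda_n})\ge h(m_\lambda,\alpha)$.

Choose $y$ with law $\nu$. Independently, cut $\Z$ into blocks by a stationary renewal process whose gaps are $n$ or $n+1$ with equal probabilities. Given $y$ and the cuts, fill the blocks independently: on a block of length $l$ where $y$ has $Q$-name $w$, draw $\xi$ from the $\lambda$-law of $\xi_{[0,l)}$ given $W_l=w$. Let $\rho_n$ be the law of $(\xi,y)$. It is a factor of the product of $(Y,T,\nu)$ with a mixing system, so it is ergodic. Given the cuts, the pair consisting of $\xi$ and the $Q$-name on any one block has the same law as under $\lambda$. Therefore $m_{\rho_n}=m_\lambda$, $\jp(\rho_n)\le1/n$, and $\rho_n$ $Q$-converges to $\lambda$.

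To estimate the entropy, condition on the cuts. Let the blocks contained in $[0,L)$ have lengths $l_1,\dots,l_K$. Let $U^k$ be the word of $\alpha$-atoms at the moves of block $k$, and let $W^k$ be the $Q$-name on that block. Write $U=(U^k)_k$ and $W=(W^k)_k$. Then
\begin{align*}
H(U)&=H(W)+\sum_kH(U^k\mid W^k)-H(W\mid U)\\
&\ge H(W)+\sum_k\big(H(U^k\mid W^k)-H(W^k\mid U^k)\big)=H(W)+\sum_k\big(H(U^k)-H(W^k)\big).
\end{align*}
Here $H(W)\ge h_\nu(T,Q)\sum_kl_k$, and $H(W^k)\le l_k(h_\nu(T,Q)+o(1))$ as $n\to\infty$. Also $H(U^k)\ge l_k\,h(m_\lambda,\alpha)$ by Lemma \ref{rate}. We can recover $U$ from $U_L$ and $K+1\le L/n+1$ lengths, each of which lies in $[0,n+1]$. Since conditioning does not increase entropy, letting $L\to\infty$ gives
$$e(\rho_n,\alpha)\ge h(m_\lambda,\alpha)-o(1)-\tfrac1n\log(n+2).$$

Lemma \ref{trace}(1) now gives ergodic $\lambda_n\in\J$, coupled to $\rho_n$ with $\E\,d(\xi_0,\xi_0')\to0$. They $Q$-converge to $\lambda$. By Lemmas \ref{rate} and \ref{robust}, $h(m_{\lambda_n})\ge e(\lambda_n,\alpha)\ge h(m_\lambda,\alpha)-o(1)$.
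\end{proof}

Apply this with $\theta<1$, any $Y$, and $m_\lambda=\mu$. The proof of Lemma \ref{inj} removes injectivity, and we obtain the following.

\begin{Cor}\label{entdense}
If $(X,f)$ has the averaged product property, then every $\mu\in\M_f(X)$ is a limit of ergodic measures $\mu_n$ with $\liminf h_{\mu_n}(f)\ge h_\mu(f)$.
\end{Cor}

Under the approximate product property this is in \cite{PS}. Under asymptotic average shadowing, the density of ergodic measures was proved in \cite{BJK}.

\section{Approximation by codes}\label{sec-code}

\subsection{The distance from an isomorphism}

For $\lambda\in\J$ and a clopen partition $Q$ of $Y$, put
$$\Delta_Q(\lambda)=\inf_\psi\int d(\xi_0,\psi(y))\,d\lambda+\inf_\chi\lambda\big(\xi_0\ne*,\ \chi(\xi_0)\ne Q(y)\big),$$
where $\psi:Y\to X_*$ and $\chi:X\to Q$ range over Borel maps. This quantity does not decrease when $Q$ is refined, and
\begin{equation}\label{mix}
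\Delta_Q((1-t)\lambda+t\lambda')\le\Delta_Q(\lambda)+2t\qquad(\lambda,\lambda'\in\J,\ 0\le t\le1).
\end{equation}

\begin{Lem}\label{Delta}
The function $\Delta_Q$ is upper semicontinuous on $\J$. If $m_\lambda\neq0$ and $\Delta_{Q_r}(\lambda)=0$ for all $r$, then $(X,f,m_\lambda/|m_\lambda|)$ is isomorphic to $T_B$ for some $B$ with $\nu(B)=|m_\lambda|$.
\end{Lem}
\begin{proof}
The first infimum is unchanged if $\psi$ is required to be locally constant. The second equals the infimum of $\int_{\{\xi_0\ne*\}}(1-\chi_{Q(y)}(\xi_0))\,d\lambda$ over continuous maps $\chi$ from $X$ to the probability vectors on $Q$. Indeed, such a map is an average of Borel $Q$-valued maps, and each Borel $Q$-valued map is an $L^1(m_\lambda)$-limit of such continuous maps. So both terms are infima of continuous functions of $\lambda$.

If all the $\Delta_{Q_r}(\lambda)$ vanish, then $\xi_0=\psi(y)$ almost surely for some Borel $\psi$. Let $B=\{\psi\neq*\}$. Then $\psi_*(\nu|_B)=m_\lambda$ and $\psi\circ T_B=f\circ\psi$ on $B$. On $B$, each $Q_r$ is measurable with respect to $\psi$ modulo null sets. These partitions generate the Borel $\sigma$-algebra, so $\psi|_B$ is an isomorphism.
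\end{proof}

\subsection{A self-synchronizing random code}

\begin{Prop}\label{code}
Let $\lambda\in\J$ be ergodic, and let $Q$ be a clopen partition with $h_\nu(T,Q)<h(m_\lambda)$. Then there are $\lambda_n\in\J$ that $Q$-converge to $\lambda$ and satisfy
$$\Delta_Q(\lambda_n)\to0,\qquad\liminf h(m_{\lambda_n})\ge h_\nu(T,Q).$$
\end{Prop}

\begin{proof}
Put $s=|m_\lambda|>0$, $\mu=m_\lambda/s$ and $h_Q=h_\nu(T,Q)$. Choose $\alpha$ with $\mu(\partial\alpha)=0$ such that $h_\alpha=h_\mu(f,\alpha)$ satisfies $sh_\alpha>h_Q$. Then fix $\gamma>0$ and $0<\beta<1/8$ with
\begin{equation}\label{gap}
h_Q+\gamma<s\,(h_\alpha-\gamma-c(4\beta)).
\end{equation}
All limits below are taken as $n\to\infty$.

If $\theta=1$, put $N=N'=n$. If $\theta<1$, use the ergodic theorem to choose $\eps_n\to0$, $N\ge N(\eps_n)$ and $N'=\lfloor(1+\eps_n)N\rfloor\le n$ so that $N/n\to s$ and, with $\lambda$-probability tending to $1$, there are at least $N'$ moves in $[0,n)$.

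\smallskip
\noindent\textbf{Step 1: the codebook.} By the strong form of Rokhlin's lemma (see \cite{Shi}), there is a set $\Gamma\subset Y$ that is independent of $W_n$ and such that $\Gamma,T\Gamma,\dots,T^{n-1}\Gamma$ are disjoint and cover measure at least $1-1/n$. Color $\Gamma$ with three colors so that $y$ and $T_\Gamma y$ have different colors almost surely. To do so, give one color to a set of positive measure that is disjoint from its $T_\Gamma$-image, and alternate the other two between visits to that set.

Each time $b$ with $T^by\in\Gamma$ starts a \emph{block} $[b,b+n)$. The \emph{label} of the block is the pair consisting of its $Q$-name $w$ and the color of $T^by$. Consecutive blocks have different labels. Only names with $\nu(w)>0$ are considered.

Independently for each label $\ell$, with name $w$, draw a segment from the $\lambda$-law of $\xi_{[0,n)}$ given $W_n=w$. If it has at least $N'$ moves, turn all moves after the $N'$th into pauses. Otherwise call $\ell$ \emph{defective}, and replace the segment by a fixed segment with exactly $N'$ moves and no jumps. Call the result $\zeta(\ell)$. Let $u(\ell)$ be the word of $\alpha$-atoms at its first $N$ moves.

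As in Lemma \ref{rate}, let $\mu'\ll\mu$ be the $\lambda$-law of $\xi$ at the first nonnegative move. Call $\ell$ \emph{good} if it is not defective and
$$\nu(w)\ge e^{-n(h_Q+\gamma)},\qquad \mu'(u(\ell))\le e^{-N(h_\alpha-\gamma)},$$
where a word is identified with the corresponding atom of $\alpha^N$. Write $\Pr$ for probability over the codebook. For every set $A$ of words of length $N$, the definition of a good label gives
\begin{equation}\label{union}
\sum_\ell\Pr\big(\ell\text{ is good and }u(\ell)\in A\big)\le3\,e^{n(h_Q+\gamma)}\,|A|\,e^{-N(h_\alpha-\gamma)} .
\end{equation}
Indeed, the conditional probability of an event given $W_n=w$ is at most $e^{n(h_Q+\gamma)}$ times the probability of its intersection with $\{W_n=w\}$. Summing over $w$ leaves the $\mu'$-measure of the words of $A$ that satisfy the second inequality.

\smallskip
\noindent\textbf{Step 2: false readings are unlikely.} Let $\ell\ne\ell'$ be labels, and let $g,t$ be integers with $0\le g\le\beta N$ and $0\le t<N+g$. Let $\omega$ be the subword of length $N$ starting at place $t$ of $u(\ell)\diamond^gu(\ell')$, where $\diamond$ is a new letter and places are numbered from $0$. A label $\hat\ell$ \emph{fits} $(\ell,\ell',g,t)$ if it is good and $u(\hat\ell)$ differs from $\omega$ in at most $4\beta N$ places. The pair $(\ell,\ell')$ is \emph{ambiguous} if there is such a fit with $(\hat\ell,t)\ne(\ell,0)$.

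Fix $g$ and $t$, and suppose $(\hat\ell,t)\ne(\ell,0)$. We claim that $u(\hat\ell)$ is determined by those of the words $u(\ell),u(\ell')$ whose label is not $\hat\ell$, together with the places where $u(\hat\ell)$ differs from $\omega$ and its letters there.
\begin{itemize}
\item If $\hat\ell\notin\{\ell,\ell'\}$, then $\omega$ is known and the claim is clear.
\item If $\hat\ell=\ell$, then $t>0$, and $\omega_i$ is either known or equal to $u(\ell)_{i+t}$. We recover $u(\ell)$ from right to left.
\item If $\hat\ell=\ell'$, then $\omega_i$ is either known or equal to $u(\ell')_{i+t-N-g}$, an earlier letter. We recover $u(\ell')$ from left to right.
\end{itemize}
So in each case a fit confines $u(\hat\ell)$ to a set of at most $e^{Nc(4\beta)}$ words that is independent of the draw for $\hat\ell$. In the first case this set is the same for all $\hat\ell$. Apply \eqref{union} conditionally in each of the three cases, and sum over $g$ and $t$. By \eqref{gap},
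\begin{equation}\label{amb}
\Pr\big((\ell,\ell')\text{ is ambiguous}\big)\le 9(N+1)(2N)\,e^{n(h_Q+\gamma)-N(h_\alpha-\gamma-c(4\beta))}\to0,
\end{equation}
uniformly in $\ell\neq\ell'$.

\smallskip
\noindent\textbf{Step 3: choice of the codebook, and tracing.} Define $\xi$ as a function of $y$ by writing $\zeta(\ell)$ on each block with label $\ell$. Outside the blocks write $*$ if $\theta<1$, and a fixed element of $X$ if $\theta=1$. The law $\rho_n$ of $(\xi,y)$ is ergodic. Proportions of blocks will be measured by the normalized measure on the event $\{y\in\Gamma\}$. The following quantities have expectation over the codebook tending to $0$.
\begin{description}
\item[(a)] The proportion of blocks whose label is not good.
\item[(b)] The proportion of pairs of consecutive blocks whose labels form an ambiguous pair.
\item[(c)] $|\int F\,d\rho_n-\int F\,d\lambda|$, for each $F$ in the definition of $Q$-convergence.
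\end{description}
For (b) this is \eqref{amb}. For (a) and (c), note that $\Gamma$ is independent of $W_n$. So the name of a random block and the segment drawn for it have the same joint law as $(W_n,\xi_{[0,n)})$ under $\lambda$. Then (a) follows from the Shannon--McMillan--Breiman theorem for $\nu$, from \eqref{smb}, and from the choice of $N'$. For (c), apply the ergodic theorem for $\lambda$ to the average of $F$ along the block. With probability tending to $1$, passing from the drawn segment to $\zeta(\ell)$ changes only $o(n)$ coordinates, and the blocks cover all but a fraction $1/n$ of the times.

Using a countable dense family of functions $F$, we can therefore fix a codebook for each $n$ so that (a) and (b) tend to $0$ and $\rho_n$ $Q$-converges to $\lambda$.

If $\theta<1$, apply Lemma \ref{trace}(2), with the moves of each block as a group. If $\theta=1$, then $\jp(\rho_n)\le2/n$, and we apply Lemma \ref{trace}(1) with $\eps\to0$ slowly. In both cases we obtain an ergodic process $(\xi,\xi',y)$ with $\E\,d(\xi_0,\xi_0')\to0$. Every move of $\xi'$ is a move of $\xi$, and the first $N$ moves of each block are moves of $\xi'$. Let $\lambda_n\in\J$ be the law of $(\xi',y)$. Then $\lambda_n$ $Q$-converges to $\lambda$. Since $\xi_0$ is a function of $y$, the first term of $\Delta_Q(\lambda_n)$ tends to $0$.

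\smallskip
\noindent\textbf{Step 4: decoding.} List the values of $\xi'$ at its moves as $(z_t)_{t\in\Z}$, so that $z_{t+1}=fz_t$. Let $\pi_t$ be the $\alpha$-atom of $z_t$. Let block $k$ have label $\ell_k$, and let its first move have index $t_k$ in this list. Its first $N$ moves then have indices $t_k,\dots,t_k+N-1$. Put $g_k=t_{k+1}-t_k-N\ge0$.

Call block $k$ \emph{clean} if $g_k\le\beta N$ and $\pi_{[t_k,t_k+N)}$ differs from $u(\ell_k)$ in at most $\beta N$ places. If $\theta<1$, then $g_k\le\eps_nN$. If $\theta=1$, the mean of $g_k$ is at most $1/(n\nu(\Gamma))\le2$. By Lemma \ref{robust}, the mean number of differing places is at most $\delta_n/\nu(\Gamma)=o(N)$. So the proportion of clean blocks tends to $1$.

Call block $k$ \emph{safe} if blocks $k-1,k,k+1$ are clean, $\ell_k$ is good, and neither $(\ell_{k-1},\ell_k)$ nor $(\ell_k,\ell_{k+1})$ is ambiguous. The proportion of safe blocks also tends to $1$.

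A \emph{match} is a pair $(t,\hat\ell)$ such that $\hat\ell$ is good and $\pi_{[t,t+N)}$ differs from $u(\hat\ell)$ in at most $\beta N$ places. We claim:
\begin{equation}\label{unique}
\text{if block $k$ is safe, then $(t_k,\ell_k)$ is the only match with $|t-t_k|<N$.}
\end{equation}
It is certainly a match. On $[t_k,t_{k+1}+N)$ the word $\pi$ differs from $u(\ell_k)\diamond^{g_k}u(\ell_{k+1})$ in at most $3\beta N$ places. So for a match with $t_k\le t<t_k+N$, the label $\hat\ell$ fits $(\ell_k,\ell_{k+1},g_k,t-t_k)$, which forces $(t,\hat\ell)=(t_k,\ell_k)$. In the same way, for a match with $t_k-N<t<t_k$, the label $\hat\ell$ fits $(\ell_{k-1},\ell_k,g_{k-1},t-t_{k-1})$, with $0<t-t_{k-1}<N+g_{k-1}$. This is impossible, and \eqref{unique} follows.

Since $f$ is injective, a point $x\in\bigcap_jf^jX$ determines its two-sided $\alpha$-name, indexed so that $z_0=x$. Suppose this name has exactly one match $(t,\hat\ell)$ with $-N<t\le0$. Let $\chi(x)$ be the letter of the $Q$-name in $\hat\ell$ at the position of the $(1-t)$th move of $\zeta(\hat\ell)$. At all other points let $\chi$ be a fixed atom. The map $\chi$ is Borel.

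By \eqref{unique}, $\chi(\xi_i')=Q(T^iy)$ whenever $i$ is one of the first $N$ moves of a safe block. These times have density $N\nu(\Gamma)(1-o(1))\to s$. All the moves of $\xi'$ have density $|m_{\lambda_n}|\to s$. Hence the second term of $\Delta_Q(\lambda_n)$ tends to $0$.

\smallskip
\noindent\textbf{Step 5: entropy.} Let $U_L'$ be the word $U_L$ of $\xi'$. By \eqref{unique}, the name $W_L$ is determined by $U_L'$ and the following data:
\begin{itemize}
\item the starting times of the safe blocks contained in $[0,L)$;
\item the places in $U_L'$ at which these blocks start;
\item the letters of $W_L$ outside these blocks.
\end{itemize}
The first two items are subsets of $[0,L)$ with at most $L/n$ elements. The expected number of letters in the third is at most $o(1)L+2n$. Taking entropies and letting $L\to\infty$, we get
$$h_Q\le e(\lambda_n,\alpha)+2c(1/n)+o(1)\log|Q|.$$
Since $\lambda_n$ is ergodic, Lemma \ref{rate} gives $e(\lambda_n,\alpha)\le h(m_{\lambda_n})$. This completes the proof.
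\end{proof}

\begin{Cor}\label{approx}
If $\lambda\in\J$ and $h_\nu(T)\prec h(m_\lambda)$, then there are $\lambda_j\in\J$ such that $\lambda_j\to\lambda$, $\Delta_{Q_r}(\lambda_j)\to0$ for every $r$, and $\liminf h(m_{\lambda_j})\ge h_\nu(T)$.
\end{Cor}
\begin{proof}
For each $r$ we have $h_\nu(T,Q_r)<h(m_\lambda)$. By Proposition \ref{dense} there is an ergodic $\lambda'\in\J$, as close to $\lambda$ as we wish, with $h_\nu(T,Q_r)<h(m_{\lambda'})$. Apply Proposition \ref{code} to $\lambda'$ and $Q_r$, and take a diagonal sequence as $r\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec-AB}

\subsection{Proof of Theorem \ref{B}}

Subtracting a constant from $\Phi$, we may assume that $a=0$. Define the continuous affine map
$$\Psi(\lambda)=\Big(|m_\lambda|,\int\Phi\,dm_\lambda\Big),\qquad\lambda\in\J.$$
By \eqref{image}, the point $(\theta,0)$ lies in the relative interior of the convex set $\Psi(\J)$. Let $h_0=h_\nu(T)$ and
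$$D=\{\lambda\in\J:\Psi(\lambda)=(\theta,0),\ h_0\prec h(m_\lambda)\},\qquad K=\overline D.$$
The set $D$ is nonempty. For $h_0<\infty$ this follows from the hypothesis and \eqref{image}. For $h_0=\infty$, take $\mu_k\in\PP^{-1}(0)$ with entropy at least $4^k$; then $\sum_{k\ge1}2^{-k}\mu_k$ has infinite entropy. So $K$ is a nonempty compact metrizable space, and $\Psi=(\theta,0)$ on $K$.

\smallskip
\noindent\emph{The set $O_r=\{\lambda\in K:\Delta_{Q_r}(\lambda)<1/r\}$ is open and dense in $K$.} It is open by Lemma \ref{Delta}. Let $\lambda\in D$, and take $\lambda_j\to\lambda$ from Corollary \ref{approx}. Then $\Psi(\lambda_j)\to(\theta,0)$. Since this point is relatively interior, there are $\kappa_j\in\J$ and $s_j\to0$, $s_j\ge0$, with $\Psi((1-s_j)\lambda_j+s_j\kappa_j)=(\theta,0)$. Fix $0<t<1/(2r)$ and put
$$\lambda_j'=(1-t)\big((1-s_j)\lambda_j+s_j\kappa_j\big)+t\lambda .$$
Then $\lambda_j'\to\lambda$ and $\Psi(\lambda_j')=(\theta,0)$. Moreover,
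$$h(m_{\lambda_j'})\ge(1-t)(1-s_j)\,h(m_{\lambda_j})+t\,h(m_\lambda).$$
If $h_0<\infty$, the lower limit of the right side is at least $(1-t)h_0+t\,h(m_\lambda)>h_0$. If $h_0=\infty$, the right side is infinite. So $\lambda_j'\in D$ for large $j$. By \eqref{mix}, $\Delta_{Q_r}(\lambda_j')\le2t+o(1)$, and hence $\lambda_j'\in O_r$ for large $j$.

\smallskip
\noindent\emph{For each open set $V\subset X$ that meets $C_f$, the set $\{\lambda\in K:m_\lambda(V)>0\}$ is open and dense in $K$.} Openness is clear. Some invariant measure charges $V$. Since $0\in\relint\Rot(\Phi)$, a convex combination of it with another invariant measure gives $\mu_V\in\PP^{-1}(0)$ with $\mu_V(V)>0$. Take $\lambda_V\in\J$ with $m_{\lambda_V}=\theta\mu_V$. For $\lambda\in D$ and small $t>0$, the measure $(1-t)\lambda+t\lambda_V$ lies in $D$ and in the set in question.

\smallskip
By Baire's theorem the intersection $R$ of all these sets, with $V$ taken from a countable base, is dense in $K$. Let $\lambda\in R$ and $\mu=m_\lambda/\theta$. Then $\PP(\mu)=0$ and $S_\mu=C_f$. For $r'\ge r$ we have $\Delta_{Q_r}(\lambda)\le\Delta_{Q_{r'}}(\lambda)<1/r'$, so $\Delta_{Q_r}(\lambda)=0$ for every $r$. By Lemma \ref{Delta}, $(X,f,\mu)$ is isomorphic to $T_B$ with $\nu(B)=\theta$. In particular $h_\mu(f)=h_0/\theta$.

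The image of $K$ under the continuous map $\lambda\mapsto m_\lambda/\theta$ is compact, and the image of $R$ is dense in it. By \eqref{image}, it contains every $\mu\in\PP^{-1}(0)$ with $h_0/\theta\prec h_\mu(f)$. Every $\mu\in\PP^{-1}(0)$ with $h_\mu(f)\ge h_0/\theta$ is a limit of such measures, as we see by mixing it with one of them. This proves the density statement. \qed

\subsection{Proofs of Theorem \ref{A} and Corollary \ref{corA}}

Apply Theorem \ref{B} with $\theta=1/2$. For $Y$ take a Bernoulli shift of entropy $h/2$ if $0<h\le\infty$, and an irrational rotation if $h=0$. Induced maps of ergodic systems are ergodic, so the set in Theorem \ref{A} is nonempty and dense. Ergodicity and the condition $S_\mu=C_f$ are $G_\delta$ conditions. Within $\{h_\mu(f)\ge h\}$, the condition $h_\mu(f)=h$ is a $G_\delta$ condition by Lemma \ref{Gdelta}. This proves Theorem \ref{A}.

The first part of Corollary \ref{corA} is the case of constant $\Phi$. For the second, $H_\Phi$ is concave, nonnegative and not identically zero, so it is positive on $\relint\Rot(\Phi)$. By Theorem \ref{A}, the fiber of the convex set $\TT(\M_f(X))$ over a point $a\in\relint\Rot(\Phi)$ is an interval with endpoints $0$ and $H_\Phi(a)$. So its relative interior is $\{(a,h):a\in\relint\Rot(\Phi),\ 0<h<H_\Phi(a)\}$, and Theorem \ref{A} applies to each of these points. \qed

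\section{Proof of Theorem \ref{C} and examples}\label{sec-C}

\subsection{Generic uniqueness in all directions}

For $q\in\R^p$ and $s\ge0$ let $F_{\Phi,q,s}(\mu)=q\cdot\PP(\mu)+s\,h_\mu(f)$. If $\htop(f)=\infty$, we allow only $s=0$ and omit the second term. The case $s=0$ of the next proposition is close to Pavez-Molina's theorem that generic rotation sets are strictly convex \cite{PM}.

\begin{Prop}\label{generic}
Suppose that $(X,f)$ satisfies the conclusion of Corollary \ref{entdense}. Then for a residual set of $\Phi\in C(X,\R^p)$, every function $F_{\Phi,q,s}$ with $q\ne0$ has at most one maximizer in $\M_f(X)$.
\end{Prop}
\begin{proof}
Let $(\varphi_j)_{j\ge1}$ be dense in the unit ball of $C(X)$. Then $\iota(\mu)=(2^{-j}\int\varphi_j\,d\mu)_j$ is a continuous affine injection of the probability measures on $X$ into the unit ball of $\ell^2$. Fix a unit vector $v\in\R^p$ and an integer $k\ge1$. Let $\Lambda$ be the compact set of allowed pairs $(q,s)$ with $|q|=1$, $q\cdot v\ge1/2$ and $s\le k$.

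Let $\mathcal O(v,k)$ be the set of $\Phi$ for which there is $\eta>0$ with this property: for every $(q,s)\in\Lambda$, any two measures $\mu,\mu'$ at which $F_{\Phi,q,s}>\sup F_{\Phi,q,s}-\eta$ satisfy $\|\iota(\mu)-\iota(\mu')\|<1/k$. This set is open, because a change of $\Phi$ by at most $\eta/4$ preserves the property with $\eta/2$ in place of $\eta$.

To prove that it is dense, take $\Phi$ and $\kappa>0$. Let $\mathcal E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$, and put
$$\Phi_n(x)=\Phi(x)-\kappa\|\iota(\mathcal E_n(x))\|^2\,v,\qquad G_{q,s}(\mu)=F_{\Phi,q,s}(\mu)-\kappa\,(q\cdot v)\|\iota(\mu)\|^2 .$$
Then $\|\Phi_n-\Phi\|\le\kappa$. Let $(q,s)\in\Lambda$. Jensen's inequality gives $F_{\Phi_n,q,s}\le G_{q,s}$ on $\M_f(X)$. For ergodic $\mu$, the ergodic theorem gives $F_{\Phi_n,q,s}(\mu)\to G_{q,s}(\mu)$. By hypothesis, the supremum of $G_{q,s}$ may be taken over ergodic measures. Hence $\sup F_{\Phi_n,q,s}\to\sup G_{q,s}$. The convergence is uniform on $\Lambda$, since these suprema have a common Lipschitz constant in $(q,s)$.

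Because $F_{\Phi,q,s}$ is affine, the parallelogram law gives
$$G_{q,s}\Big(\frac{\mu+\mu'}2\Big)\ge\frac{G_{q,s}(\mu)+G_{q,s}(\mu')}2+\frac\kappa8\|\iota(\mu)-\iota(\mu')\|^2 .$$
Let $\eta=\kappa/(16k^2)$, and take $n$ with $\sup F_{\Phi_n,q,s}>\sup G_{q,s}-\eta$ on $\Lambda$. If $\mu$ and $\mu'$ are within $\eta$ of maximizing $F_{\Phi_n,q,s}$, they are within $2\eta$ of maximizing $G_{q,s}$. The last inequality then gives $\|\iota(\mu)-\iota(\mu')\|<1/k$. So $\Phi_n\in\mathcal O(v,k)$.

Finitely many caps $\{q\cdot v\ge1/2\}$ cover the unit sphere. Intersect the corresponding sets $\mathcal O(v,k)$ over all $k$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $\Phi$ belong to the residual set of Proposition \ref{generic}. A unique maximizer of an affine function on $\M_f(X)$ is an extreme point, and so it is ergodic. Let $(a,h)\in\TT(\M_f(X))$ with $h\prec\htop(f)$. There are three cases.

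If $a\in\relint\Rot(\Phi)$ and $h\prec H_\Phi(a)$, apply Theorem \ref{A}.

If $a\notin\relint\Rot(\Phi)$, then $a$ maximizes $b\mapsto q\cdot b$ on $\Rot(\Phi)$ for some $q\ne0$. Every measure in the fiber maximizes $F_{\Phi,q,0}$, so the fiber is a single ergodic measure.

In the remaining case $a\in\relint\Rot(\Phi)$ and $h=H_\Phi(a)<\infty$. The function $H_\Phi$ is concave, nonnegative and finite at a relatively interior point, so it is bounded. Thus $h<\htop(f)<\infty$. By concavity there is $q$ with $H_\Phi(b)+q\cdot b\le H_\Phi(a)+q\cdot a$ for all $b\in\Rot(\Phi)$. We have $q\ne0$ because $H_\Phi(a)<\htop(f)$. Every measure in the fiber maximizes $F_{\Phi,q,1}$, so again the fiber is a single ergodic measure.

Finally, if $h=\htop(f)<\infty$ and the measure of maximal entropy is unique, the fiber consists of that measure, which is ergodic. \qed

\subsection{The restrictions cannot be removed}

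\begin{Ex}[The value $\theta=1$]\label{ex1}
A transitive subshift of finite type with period $2$ and positive entropy has the approximate product property. Each of its invariant measures has the eigenvalue $-1$. So it realizes no weakly mixing system, and Theorem \ref{B} fails for it with $\theta=1$.
\end{Ex}

\begin{Ex}[The boundary]\label{ex2}
Suppose that $(X,f)$ has the averaged product property and positive entropy. By Corollary \ref{corA} there are ergodic measures $\mu_1,\mu_2$ with different finite entropies. Let $\mu=(\mu_1+\mu_2)/2$. By Jenkinson's theorem \cite{Je}, there is a continuous $\Phi:X\to\R$ whose maximizing measures are exactly the convex combinations of $\mu_1$ and $\mu_2$. Then $\mu$ is the only measure in its fiber of $\TT$, so $\TT(\mu)\notin\TT(\M_f^e(X))$.

If the entropy is finite and upper semicontinuous, \cite{Je} also gives a $\Phi$ whose equilibrium states are exactly these convex combinations. Again $\mu$ is alone in its fiber. This time $\PP(\mu_1)\ne\PP(\mu_2)$, so $a=\PP(\mu)$ is an interior point of $\Rot(\Phi)$, and $h_\mu(f)=H_\Phi(a)$.

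Thus neither $a\in\relint\Rot(\Phi)$ nor $h\prec H_\Phi(a)$ can be dropped from Theorem \ref{A}, and genericity cannot be dropped from Theorem \ref{C}. This is so for every transitive Anosov diffeomorphism.
\end{Ex}

\begin{Ex}[The level $h=\htop(f)$]
Pavlov \cite{Pa} constructed a subshift with almost specification and exactly two ergodic measures of maximal entropy, $\mu_1$ and $\mu_2$. For an open dense set of $\Phi$ we have $\PP(\mu_1)\neq\PP(\mu_2)$, and then no ergodic measure attains $\TT((\mu_1+\mu_2)/2)$. So the exceptional level in Theorem \ref{C} does occur.
\end{Ex}

\begin{Ex}[Unique ergodicity]\label{ex4}
There is a proximal system with positive entropy and average shadowing \cite{KLO2}. Each of its subsystems contains its fixed point, so each uniquely ergodic subsystem has zero entropy. Hence the uniquely ergodic realizations of \cite{HLTYZ}, which our theorems do not provide, do not exist in the generality of Theorem \ref{A}.
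\end{Ex}

\section{Questions}

Examples \ref{ex1} and \ref{ex4} leave two problems that we have not settled.

\begin{Que}
Suppose that $(X,f)$ has the averaged product property and positive entropy, and that the conclusion of Theorem \ref{B} holds with $\theta=1$. Must the property be synchronous?
\end{Que}

\begin{Que}
Under the approximate product property itself, can every pair $(a,h)$ in Theorem \ref{A} be realized on a uniquely ergodic subsystem?
\end{Que}

\end{document}
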